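\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Explicit Error-Resilient Regenerating Codes\\ That Meet the Cut-Set Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cut-set bound gives the optimal trade-off between storage and repair bandwidth in a distributed storage system with functional repair. For general parameters, the known codes that meet it rely on random coefficients or on an exponential-time search. This paper gives a deterministic polynomial-time construction that meets the bound with equality for all $k<d<n$, at every point of the trade-off. Any $d$ nodes may serve as helpers. The sequence of failures is arbitrary and may be infinite, and neither the node size nor the cost of a repair grows with it. In particular, we obtain explicit MDS array codes of every rate with polynomial node size and optimal functional repair. With an outer maximum rank distance code, the construction attains the upper bound on resilience capacity under static adversarial errors, again at every point. For $k=d$, it comes within a factor $1-\varepsilon$ of the cut-set bound.
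\end{abstract}

\section{Introduction}

A distributed storage system (DSS) keeps a file on $n$ nodes so that any $k$ of them recover it. Each node stores $\alpha$ units of data. A failed node is replaced by a newcomer, which downloads $\beta$ units from each of $d\ge k$ helpers. Under \emph{functional repair}, the newcomer may store data that differs from what was lost. Dimakis et al.~\cite{DGWWR} showed that the largest possible file size is the \emph{cut-set bound} $\Phi=\Phi_k$, where
\begin{equation}\label{eq:cut}
\Phi_j=\sum_{i=0}^{j-1}\min\{\alpha,(d-i)\beta\}.
\end{equation}

The proof that this bound is achievable does not give an efficient deterministic code. Random network coding~\cite{Ho} works with high probability for a bounded number of repairs. The deterministic algorithm of Jaggi et al.~\cite{Jaggi} is polynomial in the number of receivers, and a DSS has $\binom nk$ of them at every moment. Wu~\cite{Wu} proved that one finite field suffices for unboundedly many repairs, but his construction maintains exponentially many rank conditions.

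Explicit codes are known in special cases. The product-matrix codes of Rashmi et al.~\cite{RSK} cover the minimum bandwidth point, and the minimum storage regenerating (MSR) point for $d\ge 2k-2$. The codes of~\cite{RSKR} cover the MSR point for $d=k+1$. Ye and Barg~\cite{YB} construct exact-repair MSR codes for all $(n,k,d)$ with exponentially many symbols per node, and linear exact-repair MSR codes of high rate cannot avoid this~\cite{AG}. At interior points of the trade-off, exact repair does not in general reach the bound at all~\cite{SRKR,Tian}. The works closest to ours are those of Hollmann~\cite{Holl}, who constructs optimal functional-repair codes for $k=d=n-1$, and of Gao and Shum~\cite{GS}, who attain the trade-off with uncoded helpers when all surviving nodes help.

The same difficulty limits codes that resist errors. Pawar et al.~\cite{PER} proved that if an omniscient adversary controls $t<k/2$ nodes, then the file size is at most
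\begin{equation}\label{eq:res}
C_t=\sum_{i=2t}^{k-1}\min\{\alpha,(d-i)\beta\}.
\end{equation}
Silberstein, Rawat and Vishwanath~\cite{SRV} attained (\ref{eq:res}) at the MSR point for \emph{static} errors, where each attacked node is overwritten once. They concatenate a maximum rank distance (MRD) code with a linear regenerating code, so their scheme is only as explicit and as small as its inner code.

We construct, for all $k<d<n$ and all positive integers $\alpha,\beta$, a deterministic code that meets the cut-set bound with equality (Theorem~\ref{thm:main}). Its node size and all its running times are polynomial in $n,\alpha,\beta$, whatever the number and the order of the repairs. To our knowledge, no such construction was known for general $(n,k,d)$, even at the MSR point. As a consequence, (\ref{eq:res}) is attained in polynomial time under static errors along the whole trade-off (Theorem~\ref{thm:err}).

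The main obstacle is that the content of a newcomer depends on the entire history of the system. No fixed stock of coefficients stays ``generic'' with respect to all histories. We overcome this in three steps.
\begin{enumerate}
\item We suppose that each newcomer receives a short \emph{hint} directly from the source, and we delay everything that it inherits from its helpers. The distant past is then shifted out of the nodes. Up to a small loss, each rank condition is decided by a subnetwork of polynomial size.
\item We remove the loss by a perturbation of low rank.
\item We let the helpers deliver the hint as the sum of some of their messages. A few parity checks on the file make these messages as useful as unconstrained ones, so the hint costs nothing.
\end{enumerate}

Section~\ref{sec:pre} contains the model and the tools. Section~\ref{sec:hint} carries out the first two steps, and Section~\ref{sec:main} the third. Section~\ref{sec:err} treats errors, and Section~\ref{sec:con} lists what remains open.

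\section{Preliminaries}\label{sec:pre}

\subsection{System Model}

The system has $n$ \emph{positions}. A \emph{node} is one occupant of a position, from its creation to its failure. A repair request names a position and $d$ other positions. The current occupants of these $d$ positions are the \emph{parents} of the new node. Requests arrive one at a time and are arbitrary.

A linear code over $\F$ has \emph{scale} $\tau$ if each node stores at most $\tau\alpha$ symbols of $\F$ and each helper sends at most $\tau\beta$ symbols. At all times, any $k$ current nodes must determine the file. The file then has at most $\tau\Phi$ symbols~\cite{DGWWR}. As usual for functional repair, the coding coefficients form a public \emph{state}, which depends only on the requests and is not counted as stored data.

Throughout, \emph{polynomial} means polynomial in $n,\alpha,\beta$ and independent of the number of repairs. A code is \emph{efficient} if its nodes and its state have polynomially many bits, and if set-up, encoding, each repair and decoding take deterministic polynomial time. The corner points of the trade-off have $\beta=1$ and $\alpha\le d$, so for them all bounds are polynomial in $n$.

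All finite fields below have characteristic two. Their extensions of polynomial degree can be constructed in deterministic polynomial time~\cite{Shoup}.

\subsection{Rank-Metric Codes}

Let $\mathbb E$ be an extension of $\F$ of degree $m$. The rank of a vector in $\mathbb E^m$ is the dimension of the $\F$-span of its entries. For $1\le K\le m$, the Gabidulin code~\cite{Gab} is an explicit $K$-dimensional subspace of $\mathbb E^m$ with minimum rank distance $m-K+1$. It corrects errors of rank at most $(m-K)/2$ in polynomial time.

\subsection{Flows and Transversals}

We use two classical facts. The first is the optimality condition for minimum-cost flows~\cite{AMO}. Consider an acyclic network with unit capacities and integer costs $c(e)$. Fix $\mu$ edge-disjoint paths from the source to the sink, of least total cost. Then there is an integer function $p$ on the vertices such that, for every edge $e$ from $y$ to $y'$,
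\begin{equation}\label{eq:pot}
\begin{aligned}
p(y')&\ge p(y)+c(e)&&\text{if the paths use $e$,}\\
p(y')&\le p(y)+c(e)&&\text{otherwise.}
\end{aligned}
\end{equation}

The second is the deficiency form of Rado's theorem~\cite{Rado}. Let $U$ and $N_v$, $v\in S$, be finitely many subspaces of a finite-dimensional space. The largest dimension spanned by $U$ together with $z$ vectors from each $N_v$ equals
\begin{equation}\label{eq:rado}
\min_{T\subseteq S}\Big\{\dim\Big(U+\sum_{v\in T}N_v\Big)+z\,|S\setminus T|\Big\}.
\end{equation}

\subsection{Replacing Variables by Matrices}

Let $A$ be a matrix whose entries are polynomials in noncommuting variables. Its \emph{generic rank} is its rank over the field of rational functions when the variables are allowed to commute. We write $A(X)$ for the block matrix obtained by substituting $r\times r$ matrices for the variables, and $cI_r$ for each constant $c$.

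The next lemma is a tool, and we claim no priority for it. Its proof uses the folded Wronskian of Guruswami and Kopparty~\cite{GK}. The idea of applying subspace designs to block versions of symbolic matrices is due to Chatterjee et al.~\cite{CGGRT}. The rounding of the rank by a division algebra follows Ivanyos et al.~\cite{IQS}.

\begin{lemma}\label{lem:hit}
Given $\F$ and integers $s,\lambda$, there are an extension $\F'$, an integer $r$, and matrices $X_b\in\F'^{\,r\times r}$ for $b\in\{0,1\}^\lambda$, with the following property. Let $A$ have at most $s$ columns, and let its entries be polynomials over $\F$ of degree at most two, involving in total at most $s$ of the variables $x_b$. Then the rank of $A(X)$ is at least $r$ times the generic rank of $A$. The field $\F'$ and each $X_b$ are computable in time polynomial in $s$, $\lambda$ and $\log|\F|$.
\end{lemma}

\begin{IEEEproof}
\emph{Reduction.} By passing to a submatrix, assume that $A$ is square and generically nonsingular. Add to the system $Aw=0$ the unknown vectors $w_b=x_bw$. This gives an equivalent square system, of size $m\le m_0=s(s+1)$, whose matrix has the form $A_0+\sum_{i=1}^sA_ix_i$. It is generically nonsingular, so
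\begin{equation}\label{eq:hall}
\dim(A_0U+\dots+A_sU)\ge\dim U
\end{equation}
for every subspace $U$ over every extension of $\F$. We construct a matrix $Y_0$, and one matrix $Y_b$ for each label $b$, such that $\sum_iA_i\otimes Y_i$ is nonsingular whenever (\ref{eq:hall}) holds. In particular $Y_0$ is invertible, and we take $X_b=Y_0^{-1}Y_b$.

Put $\kappa=4(s+1)m_0^2$ and $r=m_0\kappa+1$. Let $\K=\F(\gamma)$ have degree $\lambda+2+(s+2)r$ over $\F$. Assign to the index $0$ and to the labels distinct elements $a_i\in\K$ that are binary polynomials in $\gamma$ of degree at most $\lambda+1$ with constant term $1$. The elements $a_i\gamma^l$ with $|l|<r$ are then distinct. Define first
\[
Y_i[h,h']=\sum_{l=0}^{r-1}\gamma^l(a_i\gamma^l)^{h+h'},\qquad 0\le h,h'<r.
\]

\emph{The kernel is small.} View a vector in the kernel of $\sum_iA_i\otimes Y_i$ as a vector $w(z)\in\K[z]^m$ of degree less than $r$. The kernel equations say that
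\[
f(z)=\sum_{i=0}^s\sum_{l=0}^{r-1}\frac{\gamma^lA_iw(a_i\gamma^l)}{z-a_i\gamma^l}
\]
is $O(z^{-r-1})$ at infinity. Suppose that $w\neq0$ and $\deg w<r-\kappa$. Let $U$ be the span of the coefficient vectors of $w$. The coordinates of $w$ span a space of polynomials of dimension $e=\dim U\ge1$. For each $i$, the values $w(a_i\gamma^l)$ span $U$, so the residues of $f$ span $\sum_iA_iU$. By (\ref{eq:hall}), the coordinates of $f$ span a space of dimension $e'\ge e$.

Choose $e$ independent coordinates of $w$ and $e'$ independent coordinates of $f$. These $e+e'$ functions are independent, since the coordinates of $f$ vanish at infinity. Let $W(z)$ be the determinant whose row $j$, for $0\le j<e+e'$, lists their values at $\gamma^jz$. Then $W\ne0$. Indeed, over a common denominator the numerators have degree less than $(s+2)r$. After a change of basis their degrees are distinct, and the leading coefficient of $W$ is a nonzero multiple of a Vandermonde determinant in distinct powers of $\gamma$. Moreover,
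\[
\deg W\le e(r-\kappa-1)-e'(r+1)<-\kappa,
\]
so $W$ has more than $\kappa$ poles, counted with multiplicity.

Every pole has the form $z_0=a_i\gamma^l$ with $-(e+e')<l<r$. Suppose that $0\le l\le r-(e+e')$. For every row $j$, the residue of $f(\gamma^jz)$ at $z_0$ is $\gamma^lA_iw(\gamma^jz_0)$. Hence we can make each column that comes from $f$ regular at $z_0$, by subtracting $\gamma^l/(z-z_0)$ times a combination of the columns that come from $w$. So $z_0$ is not a pole. Fewer than $4m(s+1)$ points remain, and each is a pole of order at most $m$. This gives at most $\kappa$ poles, a contradiction. Thus the kernel contains no nonzero $w$ of degree less than $r-\kappa$, and its dimension is at most $m\kappa<r$.

\emph{Rounding.} Identify $\K^r$ with the extension of $\K$ of degree $r$, and let $\sigma$ be its Frobenius map over $\K$. Write $Y_i=\sum_{l<r}c_{il}\sigma^l$, with $c_{il}$ in this extension. For an indeterminate $\theta$, put $Y_i(\theta)=\sum_{l<r}\theta^lc_{il}\sigma^l$.

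The finite sums $\sum_{l\ge0}\theta^lc_l\sigma^l$ form a ring of $r\times r$ matrices over $\K[\theta]$. Every nonzero element is a nonsingular matrix, because its leading coefficient is. The $\K(\theta^r)$-span of this ring is a finite-dimensional algebra without zero divisors, hence a division algebra. By Gaussian elimination over it, the rank of $\sum_iA_i\otimes Y_i(\theta)$ over $\K(\theta)$ is a multiple of $r$. At $\theta=1$ the rank exceeds $mr-r$, so the rank is $mr$. The determinant is therefore a nonzero polynomial in $\theta$ of degree at most $m_0r^2$. Finally, replace $\theta$ by a generator of an extension $\F'$ of $\K$ of degree $m_0r^2+1$.
\end{IEEEproof}

\section{Codes with Hints}\label{sec:hint}

A \emph{code with hints} has integer parameters $g,\rho,L$ and a block length $\ell$. We measure all lengths and ranks in \emph{blocks} of $\ell$ symbols. The input is a vector $x$ of $L$ blocks. A node $v$ stores a \emph{core} $c_v=G_vx$ of $g\alpha$ blocks. When $v$ is created, each parent $u$ sends a \emph{message} $m_{uv}$ of $g\beta$ blocks, which is a linear function of $c_u$. The node also receives a \emph{hint} $H_vx$ of $\rho$ blocks, and it computes
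\begin{equation}\label{eq:core}
c_v=\sum_uE_{uv}m_{uv}+R_vH_vx
\end{equation}
for some matrices $E_{uv},R_v$.

A node is \emph{visible} if it is current or is a parent of a current node. There are at most $n(d+1)$ visible nodes, and the only node that becomes visible in a repair is the newcomer. Give the initial nodes distinct \emph{colors} from a set of size $n(d+1)+1$, and give each newcomer the least color that no visible node has. Visible nodes then always have distinct colors.

\subsection{The Construction}

Fix integers $g\ge2$ and $\Psi\ge1$, and put
\begin{gather*}
a=2g\alpha,\qquad b=2g\beta,\qquad M=na,\\
J=2gM\Psi,\qquad \Delta=2J+1,\qquad N=g\Delta.
\end{gather*}
The code is a network code with delays, as in~\cite{KM}. The network has one source, with $J$ \emph{input edges}, and $M$ disjoint \emph{layers}.

\subsubsection{Cells}
Each node has one \emph{cell} in each layer. A cell $y$ consists of two vertices $y^-,y^+$ and $a$ \emph{storage edges} from $y^-$ to $y^+$. There are two kinds of cells.
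\begin{itemize}
\item Each layer has one permanent \emph{root cell} of each color. It has $a$ \emph{hint edges} from the source to $y^-$.
\item An \emph{ordinary cell} is created together with its node. It has one hint edge from the source to $y^-$. For each parent, whose cell in this layer is $z$, say, it has $b$ \emph{message edges} from $z^+$ to $y^-$.
\end{itemize}
An initial node uses the root cells of its color. A newcomer uses the root cell of its color in the layers that are \emph{resting}, and a new ordinary cell in every other layer. Thus distinct visible nodes have distinct cells in every layer.

\subsubsection{Resting layers}
For each $j\in\{1,\dots,n\}$, cut the sequence of repairs into consecutive \emph{$j$-phases}. A $j$-phase ends as soon as $j$ distinct positions have been repaired in it. Layer $\lfloor i/2\rfloor \bmod M$ rests throughout the $i$th $j$-phase. At most $n$ layers rest in any one repair.

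\subsubsection{Stamps}
Root cells have \emph{stamp} $0$. The stamp of a new ordinary cell is one more than the largest stamp of a visible node in its layer. A root cell is named by its layer and color, and an ordinary cell by its layer and stamp.

A cell is \emph{live} if it is a root cell, the cell of a visible node, or an ancestor of such a cell. Stamps increase along message edges, so a new stamp exceeds all live stamps in its layer. Hence live cells have distinct names. The purpose of resting is to keep the names short, in the spirit of bounded time-stamps~\cite{IL}.

\begin{lemma}\label{lem:stamp}
Every stamp is less than $(2M+3)^n$.
\end{lemma}

\begin{IEEEproof}
Fix a layer, and call the largest stamp of a visible node in it the \emph{height}. A repair raises the height by at most one. Let $h_0=0$ and $h_j=(2M+2)(h_{j-1}+1)$. We claim that an interval $I$ of repairs whose set $A$ of repaired positions has size at most $j$ raises the height by at most $h_j$. The lemma follows, since $h_n<(2M+3)^n$.

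We use induction on $j$. The $j$-phases cut $I$ into pieces. A piece without its last repair involves fewer than $j$ positions, so each piece raises the height by at most $h_{j-1}+1$. This proves the claim if there are at most $2M+2$ pieces.

Otherwise, the last $2M+2$ pieces include two consecutive complete phases in which our layer rests. Each of them repairs every position of $A$. At their end, every current node in $A$ uses a root cell, and so does each of its parents in $A$. Every other visible node was already visible before $I$. So at that moment the height is at most its value before $I$, and fewer than $2M+2$ pieces follow.
\end{IEEEproof}

\subsubsection{Packets}
Name each edge by its type, its index, and the cells that it touches. To each pair $e',e$ of consecutive edges attach a variable, labeled by the two names. By Lemma~\ref{lem:stamp}, the labels have polynomial length. Apply Lemma~\ref{lem:hit} over $\F_2$ with
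\[
s=\big(J+2aJ(d+1)+Jdb\big)^2.
\]
This gives a field $\F$, an integer $r$, and matrices $X_{e,e'}$.

Each edge carries a \emph{packet} $f_e\in(\F[D]/D^N)^r$. The input $x$ consists of $J$ packets of degree less than $N-\Delta$, one on each input edge. The other edges carry
\begin{equation}\label{eq:packet}
f_e=\sum_{e'}X_{e,e'}\,D^{c(e')}f_{e'},
\end{equation}
where $e'$ ranges over the edges that enter the tail of $e$. Here $c(e')=1$ for message edges, and $c(e')=0$ for all other edges.

The core of a node consists of the packets on the storage edges of its cells. Its hint consists of the packets on their hint edges. There are at most $M+na=2M$ of these, and we pad with zeros to exactly $2M$. A message consists of $b$ packets in each layer. In a resting layer the parent still computes and sends $b$ packets by (\ref{eq:packet}), with labels formed from the name of the receiving root cell, but the core does not depend on them.

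With $\ell=2MrN$, this is a code with hints in which $\rho=1$ and $L=(g-1)\Psi$. Its state consists of the colors, stamps and matrices of the visible nodes, and of the progress of the $n$ current phases, numbered modulo $2M$. So the code is efficient when $g$ and $\Psi$ are polynomial.

\subsection{Ranks of the Cores}

Call the exponent of $D$ the \emph{depth} of a symbol in a packet.

\begin{proposition}\label{prop:base}
At all times, the code above has the following properties.
\begin{enumerate}
\item[(a)] The cores of any $j\le d$ visible nodes have rank at least $(g-1)\min\{\Phi_j,\Psi\}$.
\item[(b)] The messages from a node $u$ to at most $\alpha/\beta$ current nodes are jointly a surjective function of $c_u$.
\item[(c)] The symbols of depth $\nu$ in $E_{uv}m_{uv}$ depend only on the symbols of depth less than $\nu$ in $c_u$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Part (c) is immediate from (\ref{eq:packet}). For (b), fix a layer and a depth. The map is given by a matrix of distinct variables with $a$ columns and at most $a$ rows, so Lemma~\ref{lem:hit} applies. We prove (a) in four steps.

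\emph{Step 1: a flow.} Take the network of live cells. Add a sink, and add $a$ \emph{read edges} from $y^+$ to the sink for each cell $y$ of the $j$ given nodes. Read edges have cost $0$ and carry packets by (\ref{eq:packet}).

Each layer carries a flow of value $2g\Phi_j$, by the argument of~\cite{DGWWR}. Indeed, fix a cut in the layer. Consider the cells $y$ that belong to a given node or have $y^+$ on the sink side. Take the first $j$ of them in order of creation, with root cells first, and number them $i=0,\dots,j-1$. If $y^+$ is on the source side, then $a$ read edges are cut. Otherwise, if $y^-$ is on the source side, then $a$ storage edges are cut. Otherwise the cut contains $a$ hint edges or at least $(d-i)b$ message edges that enter $y^-$. These sets of edges are disjoint, so the cut has size at least $2g\Phi_j$.

Let $\mu=2gM\min\{\Phi_j,\Psi\}\le J$. Choose $\mu$ edge-disjoint paths of least total cost for the costs $c(e)$, and prepend the first $\mu$ input edges to them.

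\emph{Step 2: potentials.} Take $p$ as in (\ref{eq:pot}), with value $0$ at the source. Then $p\ge0$ on the paths, so replacing $p$ by $\max\{p,0\}$ preserves (\ref{eq:pot}).

Call a cell \emph{active} if the paths use one of its hint edges. At most $\mu$ cells are active. If $y$ is not active, then an unused hint edge gives $p(y^-)=0$. No message edge into $y^-$ is used, since that would give $p(y^-)\ge1$. So no path meets $y$, and $p(y^+)=0$ as well.

Hence $p$ takes at most $2\mu+1$ positive values. Replace them, in order, by $1,2,\dots$. Since all costs are $0$ or $1$, this again preserves (\ref{eq:pot}), and now $0\le p\le\Delta$.

For an edge $e$ from $y$ to $y'$, put $\eta(e)=\max\{p(y),p(y')-c(e)\}$. On input edges put $\eta=0$. Unused edges have $\eta(e)=p(y)$, and used edges have $\eta(e)+c(e)=p(y')$.

\emph{Step 3: lowest-order terms.} Suppose that $x\ne0$ is supported on the first $\mu$ input edges and that all $j$ cores vanish. Evaluate (\ref{eq:packet}) in $\F[D]$, without reduction. Let $\nu$ be the minimum of $\operatorname{ord}_Df_e-\eta(e)$ over all edges other than read edges. The input edges show that $\nu<N-\Delta$. For the same edges, let $\varphi_e$ be the coefficient of $D^{\nu+\eta(e)}$ in $f_e$. Some $\varphi_e$ is nonzero.

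Let $e$ have tail $y$. Comparing the coefficients of $D^{\nu+p(y)}$ in (\ref{eq:packet}) gives
\begin{equation}\label{eq:lead}
\sum_{e':\ \eta(e')+c(e')=p(y)}\!\!\!X_{e,e'}\varphi_{e'}=
\begin{cases}\varphi_e&\text{if }\eta(e)=p(y),\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For a read edge the right side is to be taken as $0$, because $f_e\equiv0 \pmod{D^N}$ and $\nu+p(y)<N$.

\emph{Step 4: a small closed subsystem.} Let $\mathcal R$ consist of
\begin{itemize}
\item the first $\mu$ input edges,
\item the hint and storage edges of the active cells and of their parent cells, and
\item the message edges that enter active cells.
\end{itemize}
Then $|\mathcal R|^2\le s$, and $\mathcal R$ contains all used edges except the read edges. Take the equations (\ref{eq:lead}) of the non-input edges of $\mathcal R$ and of the $\mu$ used read edges. They involve only the unknowns $\varphi_e$ with $e\in\mathcal R$. Indeed, the other input edges carry zero, and a message edge $e'$ into an inactive cell $y$ has $\eta(e')+c(e')\ge1>p(y^-)$.

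This square system is generically nonsingular. To see this, set the variable of a pair $e',e$ to $1$ if the pair is consecutive on one of the paths, and to $0$ otherwise. This is allowed because live cells have distinct names. Each unused edge then has $\varphi_e=0$. So does each used edge, as we see by going backwards along its path from the read edge.

By Lemma~\ref{lem:hit}, the actual system also forces $\varphi_e=0$ for all $e\in\mathcal R$. Every remaining non-input edge is unused, so (\ref{eq:lead}) expresses its $\varphi_e$ through earlier edges. Thus all $\varphi_e$ vanish, a contradiction.

The $j$ cores are therefore injective on a space of $\mu r(N-\Delta)$ symbols, which is $(g-1)\min\{\Phi_j,\Psi\}$ blocks.
\end{IEEEproof}

\subsection{Removing the Rank Loss}

Assume now that $k<d$, so that $\Phi_{k+1}\ge\Phi+1$. Put
\begin{equation}\label{eq:par}
\begin{gathered}
\rho=\Phi+k+1,\qquad w=\Phi+k\rho,\\
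g=(w+1)\Phi+n\rho+1,\qquad \Psi=\Phi+1.
\end{gathered}
\end{equation}
These choices give
\begin{equation}\label{eq:L}
L=(g-1)(\Phi+1)=(g+w)\Phi+n\rho.
\end{equation}

Let $S$ be a set of $k$ current nodes, none of them initial, and let $T\subseteq S$. An \emph{outer link} of $T$ is a pair $(u,v)$ where $v\in T$ and $u\notin S$ is a parent of $v$. If $T$ has $e(T)$ outer links, put
\[
\operatorname{cut}(T)=|S\setminus T|\,\alpha+e(T)\,\beta.
\]
List $S$ as $v_0,\dots,v_{k-1}$ in order of creation. The node $v_i$ has at least $d-i$ parents outside $S$, so $\operatorname{cut}(T)\ge\Phi$. Call $T$ \emph{tight} if equality holds. In that case $(d-i)\beta\le\alpha$ for every $v_i\in T$. The first such $i$ satisfies $|T|\le k-i$, so
\begin{equation}\label{eq:tight}
|T|\le\alpha/\beta\qquad\text{if $T$ is tight.}
\end{equation}

\begin{proposition}\label{prop:exact}
There is an efficient code with hints, with the parameters (\ref{eq:par}) and (\ref{eq:L}), such that at all times:
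\begin{enumerate}
\item[(a)] the cores of any $k+1$ visible nodes have rank $L$;
\item[(b)] the cores of any $k$ visible nodes have rank at least $(g-1)\Phi$;
\item[(c)] if $T\subseteq S$ is tight, then the cores of $S$, the messages to $T$ and the hints of $T$ together have rank at least $g\Phi+|T|\rho$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Start from the code of Proposition~\ref{prop:base}. For each color $\chi$, take matrices of new variables $P_\chi,Q_\chi,\Omega_\chi$. Their sizes in blocks are $1\times L$, $(\rho-1)\times L$ and $g\alpha\times(\rho-1)$. A newcomer $v$ of color $\chi$ now receives the hint $(H_vx+P_\chi x,\;Q_\chi x)$ and computes
\[
c_v=\sum_uE_{uv}m_{uv}+R_v(H_vx+P_\chi x)+\Omega_\chi Q_\chi x.
\]
Messages are the same functions of the cores as before. An initial node of color $\chi$ adds $\Omega_\chi Q_\chi x$ to its old core.

The matrices that act on inherited data contain no variables. So, however long the history is, every entry of every $G_v$ has degree at most two in a fixed set of polynomially many variables. It is enough to prove (a)--(c) for generic ranks. Lemma~\ref{lem:hit} then gives one substitution that satisfies all of them, with the block length multiplied by its integer $r$. Parts (a) and (b) hold when all variables are zero.

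For (c), consider the list made of the cores of $S\setminus T$, the messages on the outer links of $T$, and the first blocks of the hints of $T$. Since $T$ is tight, the list has $g\Phi+|T|\le L$ blocks. Let $\Lambda_0x$ be its value when all variables are zero. By (\ref{eq:core}) and induction on the order of creation, $\Lambda_0x$ determines all cores of $S$. So $\Lambda_0$ has rank at least $(g-1)\Phi$. Hence there is a matrix $\Theta$, of rank at most $\Phi+k=\rho-1$, such that $\Lambda_0+\Theta$ has independent rows. We show that this matrix is obtained for some values of the variables.

Let $O$ consist of $S\setminus T$ and of the parents of $T$ outside $S$. The nodes of $O$ and $T$ are visible, so they have distinct colors. Replace $\Omega_\chi Q_\chi x$ by a free vector $\delta_\chi$ for the colors of $O$. Replace $P_\chi x$ by a free vector $\delta'_\chi$ for the colors of $T$. Set all other terms of these two kinds to zero. The list becomes $\Lambda_0x+\Lambda_1(\delta,\delta')$.

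The map $\Lambda_1$ is surjective. To see this, let $x=0$. The listed hint blocks are the vectors $\delta'_\chi$ themselves. Let $u\in O$ have color $\chi$. By Proposition~\ref{prop:base}(c), the part of $c_u$ of depth $\nu$ is the part of $\delta_\chi$ of depth $\nu$, plus a function of $\delta'$ and of the parts of $\delta$ of smaller depth. This remains true although older nodes may share the color of $u$. Choosing $\delta$ depth by depth, we can give the cores of $O$ any values. By (\ref{eq:tight}) and Proposition~\ref{prop:base}(b), we can then give the listed messages any values too.

Applying a right inverse of $\Lambda_1$, write $\Theta=\Lambda_1\Theta'$ with $\Theta'$ of rank at most $\rho-1$. Each component of $\Theta'$ can be written as $\Omega_\chi Q_\chi$ or as $P_\chi$, as required. With these values the list has independent rows. For the colors of $T$ we take $\Omega_\chi=0$, so their matrices $Q_\chi$ do not affect the list. Since $g\Phi+|T|\rho\le L$, we can choose them to add $|T|(\rho-1)$ further blocks of independent rows.
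\end{IEEEproof}

\section{Code Construction for the Cut-Set Bound}\label{sec:main}

In this section the helpers take over the delivery of the hints. We keep $k<d$, and $G_v,H_v$ now refer to the code of Proposition~\ref{prop:exact}.

\subsection{The Construction}

For each position $i$, take three matrices $\Gamma_i,Z_i,V_i$. Their sizes in blocks are $\rho\times L$, $w\beta\times dg\alpha$ and $w\alpha\times d(g+w)\beta$. We describe the code with variables as their entries. The actual code is obtained by substituting the matrices of Lemma~\ref{lem:hit}, which again enlarges the field and the block length polynomially.

\subsubsection{Encoding}
The file has $(g+w)\Phi$ blocks. It is encoded, linearly and injectively, as a vector $x$ such that
\begin{equation}\label{eq:checks}
\Gamma_1x=\dots=\Gamma_nx=0.
\end{equation}
This is possible by (\ref{eq:L}). Each node stores its core and a \emph{supplement} of $w\alpha$ blocks. Before it distributes the data, the encoder simulates one repair at each position. Thus every node that is actually stored has parents and a supplement.

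\subsubsection{Repair}
Let $v$ be a newcomer at position $i$. Let $G$ be the matrix obtained by stacking the matrices $G_u$ of its $d$ parents. By Proposition~\ref{prop:exact}(a), $G$ has a left inverse $G^+$. Split $Z_i$ into its first $\rho$ blocks of rows $Z_i'$ and the rest $Z_i''$, and put
\begin{equation}\label{eq:K}
K_v=\begin{bmatrix}(H_v+\Gamma_i)G^++Z_i'(I-GG^+)\\ Z_i''\end{bmatrix}.
\end{equation}
Split the columns of $K_v$ into matrices $K_{uv}$, one for each parent. Parent $u$ sends $m_{uv}$ and $K_{uv}c_u$.

The first $\rho$ blocks of $\sum_uK_{uv}c_u=K_vGx$ equal $(H_v+\Gamma_i)x$. By (\ref{eq:checks}), this is the hint $H_vx$. So the newcomer can compute its core. Its supplement is $V_i$ times the vector of everything it downloaded. Supplements are read by data collectors and are never used in a repair.

\begin{theorem}\label{thm:main}
For all $k<d<n$ and all positive integers $\alpha,\beta$, the code above is an efficient linear code. For some polynomial $\tau$, each node stores $\tau\alpha$ symbols, each helper sends $\tau\beta$ symbols, and the file has $\tau\Phi$ symbols. After any sequence of repairs, any $k$ nodes determine the file.
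\end{theorem}

\begin{IEEEproof}
The sizes are as stated, with $\tau$ equal to the number of symbols in $g+w$ blocks. We apply Lemma~\ref{lem:hit} three times in all, and every other operation is linear algebra on matrices of polynomial size. So the code is efficient.

Let $S$ be a set of $k$ current nodes. Let $A$ be the matrix that maps $x$ to the cores and supplements of $S$ and to $\Gamma_1x,\dots,\Gamma_nx$. We must show that $A$ is injective after the substitution. The matrices $G_u$ contain no variables, so the entries of $A$ have degree at most two. By Lemma~\ref{lem:hit}, it is enough to show that $A$ has generic rank $L$.

Work over the field of rational functions in the entries of the $\Gamma_i$ and $Z_i$. Let $U$ be spanned by the rows of the $G_v$, $v\in S$, and of all $\Gamma_i$. Let $N_v$ be the row space of the download of $v$. The nodes of $S$ use distinct matrices $V_i$, and each selects $w\alpha$ blocks of arbitrary vectors from its $N_v$. By (\ref{eq:rado}), we need to show that
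\begin{equation}\label{eq:goal}
\dim\Big(U+\sum_{v\in T}N_v\Big)+w\alpha\,|S\setminus T|\ge L
\end{equation}
for every $T\subseteq S$. Specialization cannot raise a dimension, so for each $T$ we may choose convenient values of the $\Gamma_i$ and $Z_i$.

For $v\in T$ at position $i$, the matrix $K_v$ can be given any value. Indeed, to obtain $K'$ as its upper part in (\ref{eq:K}), take $\Gamma_i=K'G-H_v$ and $Z_i'=K'$. For every choice, the rows of $H_v=K'G-\Gamma_i$ lie in $U+N_v$. So the space in (\ref{eq:goal}) contains the space $U_0$ spanned by the cores of $S$, the messages $m_{uv}$ to $T$, and the hints of $T$. The space $U_0$ does not depend on our choices.

Let $(u,v)$ be an outer link of $T$. The rows of $K_{uv}G_u$ can be chosen freely in the row space of $G_u$. By Proposition~\ref{prop:exact}(a), this row space and $U_0$ span the whole space. So we can choose these rows one at a time, each raising the dimension until it reaches $L$. The $n-|T|$ matrices $\Gamma_i$ at the positions outside $T$ are still free, and we choose their rows in the same way. Thus either the dimension reaches $L$, or the left side of (\ref{eq:goal}) is at least
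\begin{equation}\label{eq:total}
\dim U_0+w\operatorname{cut}(T)+(n-|T|)\rho.
\end{equation}

If $T$ is tight, then by Proposition~\ref{prop:exact}(c) the quantity (\ref{eq:total}) is at least
\[
g\Phi+|T|\rho+w\Phi+(n-|T|)\rho=L.
\]
Otherwise $\operatorname{cut}(T)\ge\Phi+1$. By Proposition~\ref{prop:exact}(b), the quantity (\ref{eq:total}) is then at least
\[
(g-1)\Phi+w\Phi+w+(n-k)\rho,
\]
which equals $L$ because $w=\Phi+k\rho$. This proves (\ref{eq:goal}).
\end{IEEEproof}

\subsection{Code Parameters}

At the MSR point we take $\beta=1$ and $\alpha=d-k+1$, so that $\Phi=k\alpha$. Theorem~\ref{thm:main} gives an $(n,k)$ MDS array code with $n^{O(1)}$ bits per node. It is repaired with optimal bandwidth from any $d$ helpers, and it remains MDS after every repair. The lower bound of~\cite{AG} does not apply, since the repair is functional.

\begin{example}
Let $(n,k,d)=(5,3,4)$, $\alpha=2$ and $\beta=1$. Then $\Phi=6$, $\rho=10$, $w=36$ and $g=273$. A node stores a core of $546$ blocks and a supplement of $72$ blocks. The file has $1854=3\cdot618$ blocks. Each helper sends $309$ blocks, half the size of a node. Ten blocks from each helper are added up to form the hint.
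\end{example}

\begin{remark}\label{rem:kd}
For $k=d$, use Proposition~\ref{prop:base} alone, with $\Psi=\Phi$. Any $d$ cores determine $x$, so the hint is a sum of one further block from each helper. Nodes store $g\alpha$ blocks, helpers send at most $(g+1)\beta$ blocks, and the file has $(g-1)\Phi$ blocks. With $g=\lceil2/\varepsilon\rceil$, this is within a factor $1-\varepsilon$ of the cut-set bound. All costs are polynomial in $n,\alpha,\beta$ and $1/\varepsilon$.
\end{remark}

\section{Error Resilience for the Static Error Model}\label{sec:err}

In the static error model of~\cite{SRV}, an adversary who knows the file and the code overwrites the contents of at most $t$ nodes, once each and at times of its choice. The nodes go on following the protocol, so the errors spread through later repairs. The bound (\ref{eq:res}) holds in this model~\cite[Remark~1]{SRV}. We use the concatenation of~\cite{SRV}, with the code of Theorem~\ref{thm:main} as the inner code.

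\begin{theorem}\label{thm:err}
Let $2t<k<d<n$, and let $\alpha,\beta$ be positive integers. There is an efficient code of some scale $\tau$, with a file of $\tau C_t$ symbols, such that any $k$ nodes recover the file after any sequence of repairs and at most $t$ static errors.
\end{theorem}

\begin{IEEEproof}
Replacing $\alpha$ by $\min\{\alpha,(d-2t)\beta\}$ does not change $C_t$. So we may assume that $\alpha\le(d-2t)\beta$, and then $\Phi=C_t+2t\alpha$.

Take the code of Theorem~\ref{thm:main}, with field $\F$ and scale $\tau$. Let $\mathbb E$ be the extension of $\F$ of degree $\tau\Phi$. Encode $\tau C_t$ symbols of $\mathbb E$ with the Gabidulin code of length $\tau\Phi$, whose rank distance is $2t\tau\alpha+1$. Store the codeword with the inner code, applying its matrices over $\F$ to symbols of $\mathbb E$.

Overwriting a node adds $\tau\alpha$ error symbols to its content. Let $\mathcal E\subseteq\mathbb E$ be the $\F$-span of all these symbols, so that $\dim\mathcal E\le t\tau\alpha$. Repair and inner decoding apply matrices over $\F$ that do not depend on the data. Hence each symbol produced by the inner decoder differs from the correct one by an element of $\mathcal E$. The error has rank at most $t\tau\alpha$, and the Gabidulin decoder corrects it.
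\end{IEEEproof}

\section{Conclusion}\label{sec:con}

For $k<d$, the whole cut-set trade-off is attained by deterministic codes of polynomial size and complexity, for any sequence of repairs. With an outer MRD code, the same holds for the resilience bound under static errors.

Three limitations remain. For $k=d$ we only approach the bound, because our repair needs the cores of $d$ nodes to determine more than the cores of $k$ nodes. The polynomials have large degree, so the construction settles a question of complexity and is not a practical design. Finally, Theorem~\ref{thm:err} does not cover the dynamic errors of~\cite{SRV}, where an attacked node may send different false data in every repair.

\end{document}
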